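\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\newcommand{\Cr}{\mathsf{C}_\rho}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric universality and asymptotic smoothness]{Isometric universality and moduli of asymptotic uniform smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus $\rho$, we construct a separable Banach space whose modulus of asymptotic uniform smoothness is $\rho$ and which is almost isometrically universal, injectively and surjectively, for the separable spaces with modulus at most $\rho$. We determine when isometric universality is possible: for all moduli in the case of quotients, and for all regular or flat moduli in the case of subspaces. In particular, for $1<p<\infty$, the infinite dimensional separable spaces with modulus at most $C\tau^p$ have an isometrically universal member if and only if $C>(p-1)^{p-1}/p^p$.
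\end{abstract}

\maketitle

\section{Introduction}

Let $1<p\le\infty$. Causey and Lancien \cite{CL} proved that the class of separable Banach spaces with an equivalent $p$-asymptotically uniformly smooth ($p$-AUS) norm contains a space of which every other member is, up to isomorphism, a subspace and a quotient. Their proof builds on the embedding theorems of Odell and Schlumprecht \cite{OS} and of Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ}. They later showed that the slightly larger classes $\mathsf A_p$ and $\mathsf N_p$ have no universal member \cite{CL2}. These results concern power types and allow a change of norm. Here we keep the given norm, we allow an arbitrary modulus, and we ask that the universal space have that same modulus.

We call \emph{modulus} a convex function $\rho$ on $[0,\infty)$ such that
\[(\tau-1)_+\le\rho(\tau)\le\tau\quad(\tau\ge0),\qquad \rho(1)<1.\]
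If $X$ is infinite dimensional, its modulus of asymptotic uniform smoothness $\overline\rho_X$ is either such a function or the trivial function $\tau\mapsto\tau$. Let $\Cr$ be the class of separable Banach spaces $X$ with $\overline\rho_X\le\rho$. Its elementary properties are collected in Section \ref{class}. Our first result is the following.

\begin{thmAlfa}\label{A}
For every modulus $\rho$ there is a space $U_\rho\in\Cr$, with a monotone shrinking finite dimensional decomposition, such that every $X\in\Cr$ is, for every $\eps>0$, $(1+\eps)$-isomorphic to a subspace of $U_\rho$ and to a quotient of $U_\rho$.
\end{thmAlfa}

Whether $\eps$ can be removed depends on the behaviour of $\rho$ at infinity, through the number
\[c(\rho)=\lim_{\tau\to\infty}\big(\rho(\tau)-\tau+1\big)\ge0 .\]
We say that $\rho$ is \emph{regular} if $\psi(\tau)=\rho(2\tau)-2\rho(\tau)$ is positive for $\tau>0$ and $\limsup_{\tau\to0}\psi(2\tau)/\psi(\tau)<\infty$. This holds if $\rho(\tau)\sim C\tau^p$ at $0$ with $1<p<\infty$, and more generally if $\rho(2\tau)/\rho(\tau)$ stays in a compact subset of $(2,\infty)$ near $0$. A member $U$ of a class is \emph{isometrically injectively} (resp.\ \emph{surjectively}) \emph{universal} if every member is isometric to a subspace (resp.\ a quotient) of $U$.

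\begin{thmAlfa}\label{B}
Let $\rho$ be a modulus.
\begin{enumerate}[(i)]
\item If $c(\rho)>0$, then $U_\rho$ is isometrically surjectively universal for $\Cr$. If moreover $\rho$ is regular, it is also isometrically injectively universal.
\item If $c(\rho)=0$, then $\Cr$ has no isometrically universal member, in either sense.
\item If $\rho(\tau_0)=0$ for some $\tau_0>0$, then $\Cr$ has no isometrically injectively universal member.
\end{enumerate}
\end{thmAlfa}

This settles the isometric problem for the norms considered in \cite{CL}, for every exponent and every constant.

\begin{thmAlfa}\label{C}
Let $1<p<\infty$, $C_p=(p-1)^{p-1}/p^p$ and $C\ge C_p$. Consider the class of separable spaces with $\overline\rho_X(\tau)\le C\tau^p$ for all $\tau\ge0$. If $C>C_p$, it has a member which is isometrically universal in both senses. If $C=C_p$, it has no isometrically universal member in either sense.

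For $0<\tau_0\le1$, the class of separable spaces with $\overline\rho_X(\tau_0)=0$ has no isometrically injectively universal member. It has an isometrically surjectively universal member if and only if $\tau_0<1$.
\end{thmAlfa}

For $C<C_p$ or $\tau_0>1$ these classes contain only finite dimensional spaces. The one case which Theorem \ref{B} leaves undecided is that of embeddings when $c(\rho)>0$ and $\rho$ is positive on $(0,\infty)$ but not regular.

Two earlier lines of work are close to ours. Kalton and Werner \cite{KW} embedded separable spaces with property $(m_p)$, not containing $\ell_1$, almost isometrically into $\ell_p$-sums of finite dimensional spaces (into $c_0$ if $p=\infty$). Property $(m_p)$ is an asymptotic equality, whereas we only assume an upper estimate. Their theorem contains the embedding half of Theorem \ref{A} for $\rho(\tau)=(\tau-1)_+$; see also \cite{GKL,JLPS}, and \cite{JZ} for quotients of such sums. The idea of using many cutting places at once, so that most of them are harmless, comes from that circle of results. Secondly, Kurka \cite{Ku1,Ku2} constructed isometrically universal spaces with separable dual for analytic classes of spaces with separable dual. His theorems give no bound on the modulus of the universal space. We use the tree space of \cite[Section 3]{Ku1}, which goes back to Bossard and is related to Schechtman's construction \cite{Sch}. We also follow \cite{Ku1} in reducing an isometric problem to a countable tree of finite dimensional spaces.

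The space $U_\rho$ is defined in Section \ref{frames}, which also contains the two constructions on which the paper rests. The positive results are proved in Section \ref{universal} and the negative ones in Section \ref{obstructions}. The proofs use only standard functional analysis.

\section{The class $\Cr$}\label{class}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Subspaces are closed, finite dimensional spaces are allowed, and all nets are bounded. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. Recall that
\[\overline\rho_X(\tau)=\sup\big\{\limsup_\alpha\|x+\tau x_\alpha\|-1:\ x\in B_X,\ (x_\alpha)\subset B_X\text{ a weakly null net}\big\}.\]

Fix a modulus $\rho$ and put $c=c(\rho)$. For $s,t\ge0$ let
\[N(s,t)=s+s\rho(t/s)\quad(s>0),\qquad N(0,t)=t.\]
The function $N$ is continuous, convex, positively homogeneous and nondecreasing in each variable. It satisfies $\max(s,t)\le N(s,t)\le s+t$ and $N(1,1)<2$. For $t>0$, the right derivative of $N(\cdot,t)$ at $0$ is $c$. Hence
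\begin{equation}\label{slope}
N(s',t)\ge N(s,t)+c(s'-s)\quad(s'\ge s),\qquad N(s,t)\ge t+cs.
\end{equation}
By homogeneity, a separable space $X$ is in $\Cr$ if and only if
\begin{equation}\label{asy}
\limsup_\alpha\|x+x_\alpha\|\le N\big(\|x\|,\limsup_\alpha\|x_\alpha\|\big)
\end{equation}
for all $x\in X$ and all weakly null nets $(x_\alpha)$.

We shall use the following dual form. Let $X\in\Cr$, let $(f_\alpha)\subset B_{X^*}$ converge weak$^*$ to $f$, and let $(x_\alpha)\subset B_X$ be weakly null with $|f_\alpha(x_\alpha)|\to b$. Then
\begin{equation}\label{dual}
s\|f\|+tb\le N(s,t)\qquad(s,t\ge0).
\end{equation}
To see this, apply $f_\alpha$ to $sx+t\omega_\alpha x_\alpha$, with $x\in B_X$ and suitable unimodular scalars $\omega_\alpha$.

\begin{lemma}\label{ladder}
Let $Z\in\Cr$ and $\eps>0$. Let $H_0\subset Z$ be finite dimensional and $T\subset Z$ finite codimensional. There are finite dimensional subspaces $H_0\subset H_1\subset\cdots$ and finite codimensional subspaces $T\supset T_0\supset T_1\supset\cdots$ such that, for all $i\ge0$:
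\begin{enumerate}[(a)]
\item $\|h+v\|\le(1+\eps)N(\|h\|,\|v\|)$ for $h\in H_i$ and $v\in T_i$;
\item for each $z\in Z$ there is $h\in H_{i+1}$ with $z-h\in T_i$ and $\|h\|\le(1+\eps)\dist(z,T_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $H_i$ is given. If (a) failed for every finite codimensional subspace $S$, we would find $h_S\in H_i$ and $v_S\in S$ with $N(\|h_S\|,\|v_S\|)=1$ and $\|h_S+v_S\|>1+\eps$. The net $(v_S)$ is weakly null, and a subnet along which $h_S$ and $\|v_S\|$ converge contradicts \eqref{asy}. This gives $T_i$, which we intersect with the preceding subspaces. To get (b), add to $H_i$ a complement of $T_i$ and almost minimal liftings of a sufficiently fine finite net of $S_{Z/T_i}$.
\end{proof}

The next lemma shows that a gain on the first summand absorbs a small error on both.

\begin{lemma}\label{absorb}
For each $\gamma>0$ there is $\eta>0$ with the following property. Let $H,T$ be subspaces of a normed space and let $p\le\|\cdot\|$ be a seminorm such that
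\[p(h+v)\le N(\|h\|,\|v\|)-\gamma\|h\|+\eta(\|h\|+\|v\|)\qquad(h\in H,\ v\in T).\]
Then $p(h+v)\le N(\|h\|,\|v\|)$ for all $h\in H$ and $v\in T$.
\end{lemma}

\begin{proof}
Choose $R$ with $N(1,R)\le R+c+\gamma/2$, and let $\eta=\gamma/(2+2R)$. Put $s=\|h\|$ and $t=\|v\|$. If $t\le Rs$, the hypothesis gives $p(h+v)\le N(s,t)-\gamma s/2$. If $t>Rs$, we apply this to $h+(Rs/t)v$ and obtain
\[p(h+v)\le N(s,Rs)-\gamma s/2+t-Rs\le cs+t\le N(s,t).\qedhere\]
\end{proof}

\section{Cuts and frames}\label{frames}

\subsection{Definitions and the space $U_\rho$}

\begin{definition}
Let $\eps\ge0$. An \emph{$\eps$-cut} of a Banach space $Z$ is a finite rank projection $P$ with $\|P\|\le1+\eps$ and
\[\|z\|\le(1+\eps)N(\|Pz\|,\|z-Pz\|)\qquad(z\in Z).\]
An \emph{$n$-frame} is a space $Z\in\Cr$ with $0$-cuts $P_0=0,P_1,\dots,P_n$ such that $P_kP_l=P_{\min(k,l)}$. Its \emph{head} is the normed space $P_nZ$, together with the restrictions of the $P_k$. An $\eps$-cut $P$ of an $n$-frame is \emph{compatible} if $PP_n=P_nP=P_n$.
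\end{definition}

\begin{remark}\label{max}
Let $Y$ be a separable Banach space with finite rank projections $P_0=0,P_1,\dots,P_n$ such that $P_kP_l=P_{\min(k,l)}$. Suppose that $\|y\|=\max_i\|A_iy\|$ for finitely many operators $A_i$ from $Y$ into $n$-frames, and that $A_iP_k=P_kA_i$. Then $Y$ is an $n$-frame, because $N$ is nondecreasing.
\end{remark}

\begin{lemma}\label{bimon}
Assume $c=0$. For each $\eta>0$ there is $\eps>0$ such that every $\eps$-cut $P$ satisfies $\|I-P\|\le1+\eta$. In particular, $\|I-P\|\le1$ for $0$-cuts.
\end{lemma}

\begin{proof}
Let $\eps\le1$ and write $z=h+v$ with $h=Pz$. It suffices to bound $\|z\|$ from below when $\|z\|\le\|v\|=1$. Then $\|h\|\le2$, and for $\lambda>0$,
\[1+\lambda\le\lambda\|z\|+\|v-\lambda h\|\le\lambda\|z\|+(1+\eps)N(2\lambda,1).\]
Since $N(2\lambda,1)=1+o(\lambda)$, we choose first $\lambda$ and then $\eps$ small.
\end{proof}

An \emph{$n$-node} is an $n$-frame of the form $\K^{d_1}\oplus\dots\oplus\K^{d_n}$, with $d_k\ge0$, where $P_k$ is the projection onto the first $k$ summands. Given an $n$-node $F$ and $d\ge0$, consider the norms on $F\oplus\K^d$ which extend the norm of $F$ and make this space an $(n+1)$-node. They form a separable metric space for the distance $\sup_{x\ne0}|\log(\nu(x)/\nu'(x))|$. We fix a countable dense subset for each $d$, and call the resulting nodes the \emph{successors} of $F$. Starting from the $0$-node $\{0\}$, we obtain a countable tree $\mathcal T$.

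For $F\in\mathcal T$, let $E_F$ be the last summand of $F$ (and $\{0\}$ at the root), so that $F=\bigoplus_{G\preceq F}E_G$. Let $\Pi_F$ be the natural projection of the algebraic direct sum $\bigoplus_{G\in\mathcal T}E_G$ onto $F$. We define $U_\rho$ as the completion of this direct sum for the norm
\[\|u\|=\sup_{F\in\mathcal T}\|\Pi_Fu\|_F.\]

\begin{proposition}\label{tree}
The space $U_\rho$ belongs to $\Cr$. It has a shrinking finite dimensional decomposition whose partial sum projections $S_m$ are $0$-cuts. For each branch $F_0\subset F_1\subset\cdots$ of $\mathcal T$, the completion of $\bigcup_nF_n$ is isometric to a $1$-complemented subspace of $U_\rho$.
\end{proposition}

\begin{proof}
Enumerate the nonzero $E_F$ in an order compatible with the tree, and let $S_m$ be the projection onto the first $m$ of them. For each $F$ and $m$ there is $k$ with $\Pi_FS_m=P_k\Pi_F$. So $S_m$ is a $0$-cut. This gives \eqref{asy} for $x$ in the range of $S_m$, and then for all $x$ by density.

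A sum of $2^e$ successive blocks of norm at most $1$ has norm at most $N(1,1)^e=o(2^e)$. Hence bounded block sequences are weakly null, and the decomposition is shrinking. Finally, $\Pi_F\Pi_G=\Pi_{F\wedge G}$, where $F\wedge G$ is the last common predecessor. Since the projections of a node are contractive, the norm of $U_\rho$ extends the norm of each node, and the projection onto a branch is contractive.
\end{proof}

A small renorming makes an approximate cut exact and moves its range into the tree.

\begin{lemma}\label{exact}
For each $\eta>0$ there is $\eps>0$ with the following property. Let $Z$ be an $n$-frame with head $F\in\mathcal T$, and let $P$ be a compatible $\eps$-cut. Then there is a norm $|\cdot|$ on $Z$ such that
\[(1+\eta)^{-1}\|z\|\le|z|\le(1+\eta)\|z\|\qquad(z\in Z)\]
and $(Z,|\cdot|)$, with $P_{n+1}=P$, is an $(n+1)$-frame whose head is a successor of $F$.
\end{lemma}

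\begin{proof}
Let $\theta=(1+\eta)^{-1}$, and take $\eps\le1$ with $\theta(1+\eps)^2\le1$. After a choice of basis in $(P-P_n)Z$, the space $PZ$ is an $(n+1)$-node extending $F$. Choose a successor norm $\nu$ on it with $(1+\eps)^{-1}\|\cdot\|\le\nu\le(1+\eps)\|\cdot\|$. Put
\[|z|=\begin{cases}\max\{\theta\|z\|,\nu(Pz)\}&\text{if }c>0,\\ \max\{\theta\|z\|,\nu(Pz),\|z-Pz\|\}&\text{if }c=0.\end{cases}\]
For small $\eps$ this norm satisfies the required bounds, by Lemma \ref{bimon} if $c=0$. It equals $\nu$ on $PZ$, it makes $P$ contractive, and it defines an $n$-frame by Remark \ref{max}.

It remains to show that $\theta\|h+v\|\le N(s,t)$ for $h\in PZ$ and $v\in\ker P$, where $s=|h|$ and $t=|v|$. If $c=0$, then $t=\|v\|$ and $\theta\|h+v\|\le\theta(1+\eps)^2N(s,t)$, as required. If $c>0$, then $t=\theta\|v\|$, and \eqref{slope} gives
\[\theta\|h+v\|\le(1+\eps)^2N(\theta s,t)\le N(s,t)-c(1-\theta)s+3\eps(s+t).\]
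For small $\eps$, Lemma \ref{absorb} concludes the proof.
\end{proof}

\subsection{Creating a cut}

We now show that a cut can be created, without changing the modulus, by passing to a larger space. We begin with the construction for quotients.

\begin{proposition}\label{cutQ}
Let $Z$ be an $n$-frame with head $F$, let $H\supset F$ be a finite dimensional subspace, and let $\eps'>0$. There are an $n$-frame $Y$ with head $F$, a compatible $\eps'$-cut $P$ of $Y$, and an operator $q:Y\to Z$ such that $q$ is the identity on $F$, $q(B_Y)=B_Z$ and $q(B_{PY})\supset B_H$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\min(1,\eps'/7)$ and $\theta=(1+\eps)^{-1}$. Apply Lemma \ref{ladder} with $H_0=H$ and $T=\ker P_n$. Choose integers $K>1/\eps$ and $m\ge1$ with $\theta^m\le\eps$, and put $M=K^m$. For $0\le d\le m$, divide $\{1,\dots,M\}$ into $K^d$ intervals of equal length, said to be of generation $d$.

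Let $Y$ be the space of families $y=(h_i,v_i)_{i=1}^M$ with $h_i\in H_{i+1}$, $v_i\in T_i$ and $P_nh_1=\dots=P_nh_M$. For an interval $I$, put $A_Iy=|I|^{-1}\sum_{i\in I}(h_i+v_i)$. We define
\[\|y\|=\max\Big\{\theta\max_i\|h_i\|,\ \tfrac13\max_i\|v_i\|,\ \max_{0\le d\le m}\ \max_{I\text{ of generation }d}\theta^d\|A_Iy\|\Big\}\]
and
\[P_ky=(P_kh_i,0)_i,\qquad Py=(h_i,0)_i,\qquad q=A_{\{1,\dots,M\}}.\]
By Remark \ref{max}, $Y$ is an $n$-frame. The map $h\mapsto(h,0)_i$ is an isometry from $H$ into $PY$ and a right inverse of $q$ on $H$. It identifies $F$ with the head of $Y$. Clearly $\|q\|\le1$. For $z\in B_Z$, choose $h_i\in H_{i+1}$ by Lemma \ref{ladder}(b). Then $y=(h_i,z-h_i)_i$ belongs to $B_Y$ and $qy=z$.

We have $\|Py\|\le\max_i\|h_i\|\le(1+\eps)\|y\|$. Write $y=h+v$ with $h=Py$, and let $s=\|h\|$, $t=\|v\|$. The first two terms in $\|y\|$ are at most $\max(s,t)$. An interval of generation $m$ is a singleton and contributes at most $s+3\eps t$.

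Let $I$ be of generation $d<m$, and let $I_1<\dots<I_K$ be its subintervals of generation $d+1$. If $i=\min I_{k+1}$, then $A_{I_k}h\in H_i$ and $A_{I_{k+1}}v\in T_i$. Pairing these terms and using Lemma \ref{ladder}(a), we get
\begin{align*}
\theta^d\|A_Iy\|&\le\frac{\theta^d}{K}\Big(\sum_{k<K}\|A_{I_k}h+A_{I_{k+1}}v\|+\|A_{I_K}h\|+\|A_{I_1}v\|\Big)\\
&\le(1+\eps)\Big((1+\eps)N(s,t)+\frac{s+t}K\Big)\le(1+7\eps)N(s,t).\qedhere
\end{align*}
\end{proof}

The construction for subspaces has two stages. The first creates the cut, and the second restores the original norm.

\begin{proposition}\label{cutS}
Let $Z$ be an $n$-frame with head $F$, let $H\supset F$ be a finite dimensional subspace, and let $\eps'>0$. There are an $n$-frame $W$ with head $F$, containing $Z$ isometrically, and a compatible $\eps'$-cut $P$ of $W$ with $H\subset PW$.
\end{proposition}

\begin{proof}
Choose $0<\eps\le1/3$ with $(1+4\eps)^2\le1+\eps'$ and $\beta:=(1+\eps)N(1,1)<2$. Let $\theta=(1+\eps)^{-1}$, and choose integers $m,e$ with $\theta^m\le\eps$ and $\beta^e\le\eps2^e$. Apply Lemma \ref{ladder} with $H_0=H$ and $T=\ker P_n$. For $0\le l<2^e$ and $0\le i\le m$, put
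\[H^l=H_{(l+1)(m+1)},\qquad T^l_i=T_{l(m+1)+i},\qquad E^l_i=H^l\cap T^l_i.\]
If $z_l\in B_{E_0^l}$ for each $l$, repeated bisection and Lemma \ref{ladder}(a) give $\|\sum_lz_l\|\le\beta^e$. Therefore
\begin{equation}\label{mu}
\mu(f):=\min_l\|f|_{E^l_0}\|\le\eps\|f\|\qquad(f\in Z^*).
\end{equation}
Note that $\mu$ is weak$^*$ continuous.

\smallskip\noindent\emph{Step 1: a cut on each $Z/E^l_m$.}
Let
\[p_l(z)=\max_{0\le i\le m}\theta^i\dist(z,E^l_i).\]
This defines an equivalent norm on $Z/E_m^l=(H^l/E_m^l)\oplus(T_m^l/E_m^l)$. We claim that the projection $\pi_l$ onto the first summand is a $3\eps$-cut.

Let $h\in H^l$ and $v\in T^l_m$. For $0\le i\le m$, Lemma \ref{ladder}(b) gives $h_i\in H_{l(m+1)+i+1}$ with $h-h_i\in E_i^l$ and
\[\|h_i\|\le(1+\eps)\dist(h,T_i^l)\le(1+\eps)\theta^{-i}\min\{p_l(h),p_l(h+v)\}.\]
Thus $p_l(h)\le(1+\eps)p_l(h+v)$. For $i<m$, let $v_i$ be an element of minimal norm in $v+E^l_{i+1}\subset T^l_{i+1}$. By Lemma \ref{ladder}(a),
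\[\theta^i\dist(h+v,E_i^l)\le\theta^i\|h_i+v_i\|\le(1+\eps)^2N(p_l(h),p_l(v)).\]
For $i=m$, take $g\in E_0^l$ with $\|v-g\|\le p_l(v)$. Then take $g'\in H^l$ with $v-g-g'\in T_m^l$ and $\|g'\|\le2\|v-g\|$. We have $g+g'\in E_m^l$, so $\dist(v,E_m^l)\le3p_l(v)$. Hence $\theta^m\dist(h+v,E_m^l)\le p_l(h)+3\eps p_l(v)$. This proves the claim.

\smallskip\noindent\emph{Step 2: the space $W$.}
Each $P_k$ vanishes on $E_m^l$, so it induces a map from $Z/E_m^l$ to $F$. Let $W_0$ consist of those $w=(w_l)\in\prod_lZ/E_m^l$ for which $P_nw_l$ does not depend on $l$, with the norm $\|w\|_0=\max_lp_l(w_l)$. Since $P_n\pi_l=P_n$, the formula $Pw=(\pi_lw_l)_l$ defines a $3\eps$-cut of $W_0$.

By the Hahn--Banach theorem, each $f\in Z^*$ can be written as
\begin{equation}\label{split}
f=g+f',\qquad g\in(E_0^l)^\perp\text{ for some }l,\qquad\|f'\|=\mu(f).
\end{equation}
Apply this and \eqref{mu} to a functional norming $z\in Z$. We find that the diagonal image of $z$ satisfies $\frac12\|z\|\le\|z\|_0\le\|z\|$. We identify $Z$ with its diagonal image and set $W=Z+PW_0$. Then $Z$ has finite codimension in $W$, and $P$ maps $W$ into itself and fixes $H$. We extend $P_k$ to $W$ by $P_kw=P_kw_l\in F$. Then $PP_n=P_nP=P_n$.

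Let $\mathcal K$ be the set of all $\phi\in W^*$ of the form
\[\phi(w)=g(w_l)+\chi(w),\quad\text{with } 0\le l<2^e,\ \ g\in(E_0^l)^\perp,\ \ \|\chi\|_0\le2\mu(\phi|_Z).\]
Here $\|\cdot\|_0$ also denotes the dual norm on $W^*$, while $Z^*$ keeps its original norm. By \eqref{split} and the Hahn--Banach theorem, every $f\in Z^*$ extends to an element of $\mathcal K$. For $\phi\in\mathcal K$ as above,
\[\|\phi\|_0\le\|g\|+\|\chi\|_0\le\|\phi|_Z\|+2\|\chi\|_0\le(1+4\eps)\|\phi|_Z\|.\]
This bound and the continuity of $\mu$ show that $\mathcal K$ is stable under weak$^*$ limits of bounded nets. It is also stable under scalar multiplication and under the addition of $f\circ P_k$, for $f\in Z^*$ and $k\le n$. Define
\[p(w)=\sup\{|\phi(w)|:\phi\in\mathcal K,\ \|\phi|_Z\|\le1\},\qquad\|w\|=\max\{\|w\|_0,p(w)\}.\]
This norm extends the original norm of $Z$, and $\|w\|_0\le\|w\|\le(1+4\eps)\|w\|_0$. So $P$ is an $\eps'$-cut of $W$. Moreover,
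\begin{equation}\label{cone}
|\phi(w)|\le\|\phi|_Z\|\,\|w\|\qquad(\phi\in\mathcal K,\ w\in W).
\end{equation}

\smallskip\noindent\emph{Step 3: each $P_k$ is a $0$-cut of $W$.}
Write $w=h+v$ with $h=P_kw$. Since $E_i^l\subset\ker P_k$, we have $\|h\|\le\dist(w_l,E_0^l)\le\|w\|$ and
\[\dist(w_l,E_i^l)\le N\big(\|h\|,\dist(v_l,E_i^l)\big).\]
Hence $\|w\|_0\le N(\|h\|,\|v\|)$.

Now let $\phi\in\mathcal K$ with $f=\phi|_Z\in B_{Z^*}$. Let $b$ be the norm of the restriction of $f$ to $Z\cap\ker P_k$, and let $f_1\in Z^*$ be an extension of this restriction with norm $b$. The functional $\phi+(f_1-f)\circ P_k$ belongs to $\mathcal K$, extends $f_1$, and agrees with $\phi$ at $v$. By \eqref{cone}, $|\phi(v)|\le b\|v\|$. Thus
\[|\phi(w)|\le|f(h)|+b\|v\|=\sup\{|f(h+z)|:z\in Z\cap\ker P_k,\ \|z\|\le\|v\|\},\]
which is at most $N(\|h\|,\|v\|)$.

\smallskip\noindent\emph{Step 4: $W\in\Cr$.}
As $Z$ has finite codimension in $W$, it suffices to show that $\limsup\|w+tz_\alpha\|\le N(\|w\|,t)$ for weakly null nets $(z_\alpha)\subset B_Z$. By \eqref{asy} in $Z$,
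\[\limsup_\alpha\dist(w_l+tz_\alpha,E_i^l)\le N\big(\dist(w_l,E_i^l),t\big),\]
which takes care of $\|\cdot\|_0$. For $p$, let $\phi_\alpha\in\mathcal K$ with $\|\phi_\alpha|_Z\|\le1$. Passing to subnets, we may assume that $\phi_\alpha\to\phi\in\mathcal K$ weak$^*$ and $|\phi_\alpha(z_\alpha)|\to b$. Then \eqref{cone} and \eqref{dual} give
\[\limsup_\alpha|\phi_\alpha(w+tz_\alpha)|\le\|\phi|_Z\|\,\|w\|+tb\le N(\|w\|,t).\qedhere\]
\end{proof}

\section{Universality of $U_\rho$}\label{universal}

\subsection{Two correction lemmas}

The only loss so far comes from the renorming in Lemma \ref{exact}. When $c>0$, it can be repaired without changing the head. This subsection is not needed for Theorem \ref{A}.

\begin{lemma}\label{corrQ}
Assume $c>0$ and let $0<\kappa<1$. There is $\eta>0$ with the following property. Let $Z$ be an $n$-frame with head $F$, let $X\in\Cr$, and let $R:Z\to X$ satisfy $(1-\eta)B_X\subset R(B_Z)\subset B_X$. Then there are an $n$-frame $Z'$ with head $F$ and an operator $R':Z'\to X$ such that $R'(B_{Z'})=B_X$ and $R'=(1-\kappa)R$ on $F$.
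\end{lemma}

\begin{proof}
Take $\eta<1$ from Lemma \ref{absorb} for $\gamma=c\kappa$. On $Z'=Z\oplus X$, define $P_k(z,x)=(P_kz,0)$, $R'(z,x)=(1-\kappa)Rz+\kappa x$ and
\[\|(z,x)\|=\max\Big\{\|z\|,\ \frac{\kappa}{\kappa+\eta}\|x\|,\ \|R'(z,x)\|\Big\}.\]
Each of these three seminorms satisfies \eqref{asy}, so $Z'\in\Cr$. The $P_k$ are contractive and the head is $F$. Let $h\in P_kZ'$ and $v\in\ker P_k$ have norms $s$ and $t$. The first two seminorms of $h+v$ are at most $N(s,t)$. For the third, \eqref{slope} gives
\[\|R'(h+v)\|\le(1-\kappa)N(s,t)+(\kappa+\eta)t\le N(s,t)-c\kappa s+\eta t.\]
By Lemma \ref{absorb}, $P_k$ is a $0$-cut.

Given $y\in B_X$, choose $z\in B_Z$ with $Rz=(1-\eta)y$, and put $x=\kappa^{-1}(\kappa+\eta-\kappa\eta)y$. Then $R'(z,x)=y$ and $(z,x)\in B_{Z'}$.
\end{proof}

\begin{lemma}\label{corrS}
Assume that $c>0$ and that $\rho$ is regular, and let $0<\kappa<1$. There is $\eta>0$ with the following property. Let $Z$ be an $n$-frame with head $F$, and let $\|\cdot\|_1$ be a norm on $Z$ such that $(Z,\|\cdot\|_1)\in\Cr$ and $\|z\|\le\|z\|_1\le(1+\eta)\|z\|$. Then there are an $n$-frame $Z'$ with head $F$ and an isometric embedding $J:(Z,\|\cdot\|_1)\to Z'$ such that $\|Jh-h\|\le\kappa\|h\|$ for $h\in F$.
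\end{lemma}

\begin{proof}
Recall that $\psi(\tau)=\rho(2\tau)-2\rho(\tau)$. For $s>0$ we have
\begin{equation}\label{half}
N(s,t)-N(s/2,t)=\tfrac s2\big(1-\psi(t/s)\big),
\end{equation}
so $\psi\le1-c$ by \eqref{slope}. By regularity, $\rho$ is positive on $(0,\infty)$, and there is $A$ such that $\psi(\tau)\le A\psi(\min(\tau/2,1))$ for all $\tau>0$. Put
\[r=\max\Big\{1+\frac{8A}c,\ \frac1{c\rho(\kappa)}\Big\},\qquad\gamma=\frac{\kappa^r}2,\qquad\tau_0=\frac{c\kappa}2 .\]
Choose $0<\delta\le\kappa/2$ such that
\begin{equation}\label{delta}
\delta\le(1-\delta)\gamma c^r\rho(\tau_0)/\tau_0 .
\end{equation}
Finally, take $\eta\le\delta$ from Lemma \ref{absorb} for the gain $c\delta/2$.

Let $Z'=\{(z,x)\in Z\oplus Z:z-x\in F\}$, with $P_k(z,x)=(P_kz,0)$ and $Jx=(x,x)$. Consider the function
\[G(x)=\gamma\sup_{f\in B_{Z^*}}\|f|_F\|^r\big(|f(x)|^r-1\big)\qquad(x\in Z).\]
It is convex and nonnegative, it vanishes on $B_Z$, and it is at most $1/2$ on $\kappa^{-1}B_Z$. Let $L$ be the gauge of the closed absolutely convex set
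\[\mathcal B=\{(z,x)\in Z':\ \kappa\|x\|\le1,\ \|z\|+G(x)\le1\}.\]
Then
\[\max\{\|z\|,\kappa\|x\|\}\le L(z,x)\le\max\{\|z\|,\|x\|\},\qquad L(0,h)=\kappa\|h\|\quad(h\in F).\]
We equip $Z'$ with the norm $\max\{L,p\}$, where
\[p(z,x)=\|(1-\delta)z+\delta x\|_1 .\]
The map $J$ is isometric for $\|\cdot\|_1$. The map $h\mapsto(h,0)$ identifies $F$ isometrically with $P_nZ'$, and the $P_k$ are contractive. For $h\in F$, the vector $Jh-h=(0,h)$ has norm at most $\kappa\|h\|$. The seminorm $p$ satisfies \eqref{asy}. So it remains to prove \eqref{asy} for $L$, and the cut inequality for $L$ and for $p$.

\smallskip\noindent\emph{Step 1: $L$ satisfies \eqref{asy}.}
The subspace $JZ$ has finite codimension in $Z'$, and $L(z,z)=\|z\|$. By homogeneity it is therefore enough to take $(z,x)\in\mathcal B$, numbers $s,t>0$ with $N(s,t)=1$, and a weakly null net $(z_\alpha)\subset B_Z$, and to show that $(sz+tz_\alpha,sx+tz_\alpha)$ satisfies the two inequalities defining $\mathcal B$ in the limit.

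First, $\limsup\|sx+tz_\alpha\|\le N(s/\kappa,t)\le1/\kappa$. Next put $D=G(x)\le1/2$ and $\tau=t/s$. By convexity and \eqref{half},
\begin{equation}\label{deficit}
\limsup_\alpha\|sz+tz_\alpha\|\le N((1-D)s,t)\le1-sD(1-\psi(\tau)).
\end{equation}

To estimate $G(sx+tz_\alpha)$, let $f_\alpha\in B_{Z^*}$. Passing to subnets, we may assume that $|f_\alpha(z_\alpha)|\to b$ and that $f_\alpha\to af$ weak$^*$, with $a\ge0$ and $\|f\|=1$. By \eqref{dual}, $m:=as+bt\le1$. Convexity of the $r$-th power gives
\[(as|f(x)|+bt)^r-1\le m^{r-1}as\big(|f(x)|^r-1\big).\]
Since $F$ is finite dimensional, it follows that
\begin{equation}\label{Glim}
\limsup_\alpha\gamma\|f_\alpha|_F\|^r\big(|f_\alpha(sx+tz_\alpha)|^r-1\big)\le a^{r+1}m^{r-1}sD.
\end{equation}
Let $\sigma=\min(\tau/2,1)$. We have $a+b\sigma\le1+\rho(\sigma)$ by \eqref{dual}, and $\rho(\tau)/\tau\ge\rho(2\sigma)/(2\sigma)$ by convexity. Hence
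\[1-m\ge t\Big(\frac{\rho(\tau)}\tau-b\Big)\ge\frac t\sigma\Big(\frac{\psi(\sigma)}2-(1-a)\Big).\]
As $t/\sigma=\max(2s,t)\ge1/2$, either $1-a\ge\psi(\sigma)/4$ or $1-m\ge\psi(\sigma)/8$. By the choice of $r$, and since $\psi\le1-c$,
\[a^{r+1}m^{r-1}\le e^{-(r-1)\psi(\sigma)/8}\le e^{-\psi(\tau)/c}\le1-\psi(\tau).\]
So \eqref{Glim} gives $\limsup G(sx+tz_\alpha)\le sD(1-\psi(\tau))$. Adding this to \eqref{deficit} completes the step.

\smallskip\noindent\emph{Step 2: the cut inequality for $L$.}
Let $(z,x)\in\mathcal B$ with $P_kz=0$, let $h\in B_{P_kZ}$, and let $N(s,t)=1$. We must show that $(sh+tz,tx)\in\mathcal B$. Clearly $\kappa\|tx\|\le1$. With $D=G(x)$, convexity gives
\[\|sh+tz\|\le N(s,(1-D)t)\le1-(1-s)D.\]
So it suffices to check that $G(tx)\le(1-s)D$. If $t\le\kappa$, then $G(tx)=0$. If $t>\kappa$, then $1-s\ge\rho(t)\ge\rho(\kappa)$ and $t\le1-cs$. Thus
\[t^r\le e^{-crs}\le e^{-s/(1-s)}\le1-s,\]
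and $G(tx)\le t^rD\le(1-s)D$.

\smallskip\noindent\emph{Step 3: the cut inequality for $p$.}
Let $h\in P_kZ$ have norm $s$, and let $(z,x)\in Z'$ have norm $t$, with $P_kz=0$. Put $y=(1-\delta)(h+z)+\delta x$. We claim that
\begin{equation}\label{gain}
\|y\|\le N(s,t)-c\delta s/2.
\end{equation}
This implies $p(h+z,x)=\|y\|_1\le N(s,t)-c\delta s/2+\eta(s+t)$, and Lemma \ref{absorb} then finishes the proof.

We may assume $t>0$. Let $f\in B_{Z^*}$ norm $y$. If $\|f|_F\|\le c$, then
\[\|y\|\le(1-\delta)cs+p(z,x)\le(1-\delta)cs+t\le N(s,t)-c\delta s.\]
Suppose $\|f|_F\|>c$, and put $u=(|f(x)|-t)_+\le t/\kappa$. Since $(z,x)/t\in\mathcal B$, we have $\|z\|\le t-\gamma c^ru$. Therefore
\[\|y\|\le(1-\delta)N(s,t-\gamma c^ru)+\delta\big(N(s,t)-cs\big)+\delta u .\]
If $t\le\tau_0s$, then $u\le cs/2$ and \eqref{gain} follows. If $t>\tau_0s$, convexity gives
\[N(s,t-\gamma c^ru)\le N(s,t)-\gamma c^ru\,\frac{N(s,t)-s}{t}\le N(s,t)-\gamma c^ru\,\frac{\rho(\tau_0)}{\tau_0},\]
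and \eqref{gain} follows from \eqref{delta}.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{A} and of Theorem \ref{B}(i)]
Let $X\in\Cr$ and let $(x_i)_{i\ge1}$ be dense in $B_X$. Fix numbers $\kappa_n\in(0,1/2)$, $n\ge0$, whose sum is as small as we wish. We regard $Z_0=X$ as a $0$-frame with head $F_0=\{0\}$.

In each half of the proof we construct $n$-frames $Z_n$ whose heads $F_n$ form a branch of $\mathcal T$. Let $V$ be the completion of $\bigcup_nF_n$. By Proposition \ref{tree}, $V$ is isometric to a subspace and to a quotient of $U_\rho$, so it suffices to work with $V$. At step $n$ we first choose a sufficiently small $\eta\le\kappa_n/4$, and then a cut precise enough for Lemma \ref{exact}.

\smallskip\noindent\emph{Embeddings.}
We construct operators $i_n:Z_n\to Z_{n+1}$ such that, with $j_0=I_X$ and $j_{n+1}=i_nj_n$:
\begin{enumerate}[(a)]
\item $(1-\kappa_n)\|z\|\le\|i_nz\|\le(1+\kappa_n)\|z\|$ for $z\in Z_n$;
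\item $\|i_nh-h\|\le\kappa_n\|h\|$ for $h\in F_n$;
\item $\dist(j_{n+1}x_i,F_{n+1})\le\kappa_n\|j_n\|$ for $i\le n$.
\end{enumerate}
Apply Proposition \ref{cutS} to $Z_n$ and $H=F_n+\operatorname{span}\{j_nx_i:i\le n\}$, and then apply Lemma \ref{exact}. We obtain an $(n+1)$-frame $(W,|\cdot|)$ whose head $F_{n+1}$ contains $H$. In general, we let $Z_{n+1}$ be this frame and $i_n$ the inclusion.

If $c>0$ and $\rho$ is regular, we go on to apply Lemma \ref{corrS} to $(W,|\cdot|)$, with $\kappa=\kappa_n/4$ and $\|\cdot\|_1=(1+\eta)\|\cdot\|_W$. We take $Z_{n+1}=Z'$ and $i_n=(1+\eta)^{-1}J|_{Z_n}$. Then $i_n$ is an isometry. For $h\in H$ we have $\|i_nh-h\|\le(\kappa_n/4+\eta)|h|\le\kappa_n\|h\|$, which gives (b) and (c).

The operators $j_n$ are uniformly bounded, and so are $T_n=P_nj_n:X\to F_n\subset V$. Fix $x=x_i$. By (c), $\|j_nx-T_nx\|=O(\kappa_{n-1})$. Computing in $Z_{n+1}$ and using (a) and (b), we get
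\begin{align*}
\|T_{n+1}x-T_nx\|&\le\|T_{n+1}x-j_{n+1}x\|+\|i_n(j_nx-T_nx)\|+\|i_nT_nx-T_nx\|\\
&=O(\kappa_{n-1}+\kappa_n).
\end{align*}
By density, $(T_n)$ converges pointwise to an operator $T:X\to V$, and $\|Tx\|=\lim_n\|j_nx\|$ for all $x\in X$. The distortion of $T$ is at most $\prod_n(1+\kappa_n)/(1-\kappa_n)$. If all the $i_n$ are isometries, then so is $T$.

\smallskip\noindent\emph{Quotients.}
Starting from $R_0=I_X$ and $\sigma_0=1$, we construct operators $R_n:Z_n\to X$ and numbers $\sigma_n>0$ and $\lambda_n\in[1-\kappa_n,1]$ such that:
\begin{enumerate}[(a)]
\item $\sigma_nB_X\subset R_n(B_{Z_n})\subset B_X$;
\item $R_{n+1}=\lambda_nR_n$ on $F_n$;
\item $\lambda_n^2\sigma_nx_i\in R_{n+1}(B_{F_{n+1}})$ for $i\le n$.
\end{enumerate}
Choose a finite dimensional $H\supset F_n$ with $\sigma_nx_i\in R_n(B_H)$ for $i\le n$. Proposition \ref{cutQ} and Lemma \ref{exact} give an $(n+1)$-frame $(Y,|\cdot|)$ with head $F_{n+1}$. The operator $R=(1+\eta)^{-1}R_nq$ is a contraction on this frame. It maps the unit ball onto a set containing $(1+\eta)^{-2}\sigma_nB_X$, and $R(B_{F_{n+1}})$ contains $(1+\eta)^{-2}\sigma_nx_i$ for $i\le n$.

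In general, we take $Z_{n+1}=(Y,|\cdot|)$, $R_{n+1}=R$, $\lambda_n=(1+\eta)^{-1}$ and $\sigma_{n+1}=\lambda_n^2\sigma_n$. If $c>0$, we keep $\sigma_n=1$ for all $n$ by applying Lemma \ref{corrQ} to $R$ with $\kappa=\kappa_n/2$. In that case $Z_{n+1}=Z'$, $R_{n+1}=R'$ and $\lambda_n=(1-\kappa_n/2)/(1+\eta)$.

By (b), there is a contraction $Q:V\to X$ which equals $(\prod_{m\ge n}\lambda_m)R_n$ on $F_n$. Let $\sigma=\lim_n\sigma_n$. By (c), the closure of $Q(B_V)$ contains $\sigma B_X$. Hence $Q$ is onto and $X$ is $\sigma^{-1}$-isomorphic to $V/\ker Q$. Finally, $\sigma\ge\prod_n(1-\kappa_n)^2$, and $\sigma=1$ when $c>0$.
\end{proof}

\subsection{Two remarks}

\begin{remark}
We have $\overline\rho_{U_\rho}=\rho$. Indeed, the space $\K\oplus c_0$ with the norm $N(|a|,\|y\|_\infty)$ has modulus exactly $\rho$, and it embeds almost isometrically into $U_\rho$.
\end{remark}

\begin{remark}
Let $\rho$ be the modulus of $\ell_p$, or of $c_0$ if $p=\infty$. By \cite[Proposition 3.3 and Theorem 4.1]{CL}, every separable $p$-AUS-able space has an equivalent norm in $\Cr$. So $U_\rho$ is also a universal space in the sense of \cite{CL}. For these moduli $c(\rho)=0$, and the next section shows that Theorem \ref{A} is optimal for them.
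\end{remark}

\section{Obstructions to isometric universality}\label{obstructions}

Throughout this section, $U\in\Cr$ is infinite dimensional and $(u_k)_{k\ge1}$ is dense in $S_U$. Given a sequence $(d_k)$ of positive integers, we write $Y=(\sum_k\ell_\infty^{d_k})_{c_0}$, with elements $y=(y_k)$. All our counterexamples are renormings of $c_0$, obtained by choosing $(d_k)$ large in terms of $U$. The three propositions below prove Theorem \ref{B}(ii) and (iii).

\subsection{Flat moduli}

The compactness property in the next proof is a known feature of asymptotically uniformly flat norms (compare \cite{God,GKL}). We include the argument.

\begin{proposition}\label{flat}
If $\rho(\tau_0)=0$ for some $\tau_0>0$, then some $X\in\Cr$ is not isometric to a subspace of $U$.
\end{proposition}

\begin{proof}
Let $D_k$ be the set of $f\in S_{U^*}$ such that $f(u)=1$ for some $u\in S_U$ with $\|u-u_k\|\le\tau_0/4$. We first show that $D_k$ is relatively norm compact. Let $(f_n)\subset D_k$, with $f_n\to f$ weak$^*$ and $\|f_n-f\|\to\beta$.

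If $T$ is finite codimensional, then $\liminf\|(f_n-f)|_T\|\ge\beta/2$. Indeed, let $g_n\in T^\perp$ be nearest to $f_n-f$. If $g_n\to g$ and $\|f_n-f-g_n\|\to\ell$ along a subsequence, then $\|g\|\le\ell$, so $\beta\le2\ell$.

Given $w\in S_U$ and $\eps>0$, Lemma \ref{ladder} provides a finite codimensional $T\subset\ker f$ such that
\[|f_n(w)|+\tau_0\|f_n|_T\|\le(1+\eps)N(1,\tau_0)=1+\eps.\]
Hence $\|f\|\le1-\tau_0\beta/2$. On the other hand, the definition of $D_k$ gives
\[1\le\|f\|+|(f_n-f)(u_k)|+\tau_0\|f_n-f\|/4,\]
so $1\le\|f\|+\tau_0\beta/4$. Thus $\beta=0$.

Choose $d_k$ so that $D_k$ does not contain $d_k$ points at mutual distances at least $1/k$. Let $X=\K\oplus Y$ with the norm
\[\|(a,y)\|=\max\Big\{\|y\|_\infty,\ |a|+\sup_k\frac{\|y_k\|_\infty}k\Big\}.\]
The second seminorm tends to $0$ along weakly null nets. So $\overline\rho_X(\tau)=(\tau-1)_+$ and $X\in\Cr$.

Suppose that $X\subset U$ isometrically, and choose $k$ with $\|(1,0)-u_k\|\le\tau_0/4$. The $d_k$ functionals $(a,y)\mapsto a+y_k(i)/k$ have norm one, take the value $1$ at $(1,0)$, and are $1/k$-separated. Their Hahn--Banach extensions lie in $D_k$, a contradiction.
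\end{proof}

\subsection{The case $c(\rho)=0$}

\begin{proposition}
If $c=0$, then some $X\in\Cr$ is not isometric to a quotient of $U$.
\end{proposition}

\begin{proof}
Choose $s_k\in(0,1)$ with $N(2s_k,1)<1+s_k/(4k)$. By Theorem \ref{A}, there is a contraction $q_k:U_\rho\to U$ with $q_k(B_{U_\rho})\supset(1-s_k/(4k))B_U$. Choose $m_k$ and $w_k\in S_{m_k}U_\rho$ with $\|w_k\|\le2$ and $\|q_kw_k-u_k\|<1/4$. Let $d_k>\operatorname{rank}S_{m_k}$, and let $X=\K\oplus Y$ with the norm
\[\|(a,y)\|=\max\Big\{|a|,\ \sup_k\Big(\|y_k\|_\infty+\frac{|a|}k\Big)\Big\}.\]
If $x$ is supported in $\K$ and the first $K$ blocks, and $x'$ in the later blocks, then $\|x+x'\|\le\max\{\|x\|,\|x'\|+\|x\|/K\}$. So $\overline\rho_X(\tau)=(\tau-1)_+$ and $X\in\Cr$.

Suppose that $X$ is isometric to a quotient of $U$, so that $X^*\subset U^*$ isometrically. The functional $f(a,y)=a$ has norm one. Choose $k$ with $\operatorname{Re}f(u_k)>3/4$, so that $\operatorname{Re}f(q_kw_k)>1/2$. By the choice of $d_k$, there is $g\in S_{X^*}$, depending only on $y_k$, such that $g\circ q_k$ vanishes on $S_{m_k}U_\rho$. The definition of the norm gives $\|g\pm f/k\|\le1$.

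Let $v\in\ker S_{m_k}$ with $\|v\|\le1$. We evaluate $g\pm f/k$ at $q_k(v\pm s_kw_k)$ and average over the two signs. This gives
\[\operatorname{Re}g(q_kv)+\frac{s_k}{2k}\le N(2s_k,1)<1+\frac{s_k}{4k}.\]
By Lemma \ref{bimon}, $\|I-S_{m_k}\|\le1$. So the supremum of $\operatorname{Re}g(q_kv)$ over these $v$ equals $\|g\circ q_k\|$, which is at least $1-s_k/(4k)$. This is a contradiction.
\end{proof}

\begin{proposition}
If $c=0$, then some $X\in\Cr$ is not isometric to a subspace of $U$.
\end{proposition}

\begin{proof}
By Proposition \ref{flat} we may assume that $\rho(1)>0$. Fix $r_0\in(0,1)$ with $N(r_0,1)>1$, and put $\omega=(1-r_0)/2$ and $\kappa=\omega/4$. Choose $b_k\in(0,1)$ tending to $1$, with $1-b_k\le N(r_0,1)-1$. Let
\[a_k=\inf_{r>0}\frac{N(r,1)-b_k}{r}.\]
Then $a_ks+b_kt\le N(s,t)$ for all $s,t\ge0$, and $a_k\to0$ because $c=0$. Considering $r\le r_0$ and $r\ge r_0$ separately, we see that $a_k\ge(1-b_k)/r_0$. Hence
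\[\mu_k:=\frac{1-b_k}{(1-\omega)a_k}<1.\]
Choose $r_k>0$ with $N(r_k,1)\le b_k+2a_kr_k$. Since $c=0$, we have $N(\lambda,t)=t+o(\lambda)$ as $\lambda\to0$, uniformly for $t\in[1/2,1]$. We can therefore choose $\gamma_k\in(0,1-\mu_k)$, and then $\eps_k>0$, such that $\lambda_k=\gamma_kr_k/\kappa$ satisfies
\begin{equation}\label{choice}
(1+\eps_k)N(\lambda_k,1-b_k\gamma_k)<1-b_k\gamma_k+a_k\omega\lambda_k/2 .
\end{equation}
Let $T_k\subset U$ be finite codimensional and satisfy Lemma \ref{ladder}(a) for the subspace $\K u_k$ and the number $\eps_k$. Let $d_k>\operatorname{codim}T_k$.

Let $X=\K\oplus Y\oplus c_0(c_0)$, and define the norm of $x=(\xi,y,z)$ by
\[\|x\|=\max\Big\{\|x\|_\infty,\ \sup_k\Big(a_k\big(\omega|\xi|+(1-\omega)\|y_k\|_\infty\big)+b_k\|z_k\|_\infty\Big)\Big\}.\]
We check that $X\in\Cr$. Let $x$ be finitely supported, with $y_k=0$ and $z_k=0$ for $k>K$. Let $x'=(0,y',z')$ be disjoint from $x$, with $y'_k=0$ for $k\le K$. For $k\le K$, the $k$-th expression in $\|x+x'\|$ is at most $\max\{\|x\|,a_k\|x\|+b_k\|x'\|\}$. For $k>K$, it is at most $a_k\|x\|+\|x'\|$. Thus
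\[\|x+x'\|\le N(\|x\|,\|x'\|)+\|x\|\sup_{k>K}a_k,\]
and \eqref{asy} follows.

Suppose that $X\subset U$ isometrically. The vector $x_0=(1,0,0)$ has norm one. Choose $k$ with $\|x_0-u_k\|\le\kappa$, and drop the index $k$ from the scalars. By the choice of $d_k$, there is $y\in T_k$ in the $k$-th block of $Y$ with $\|y\|_\infty=\mu$. Let $(e_i)$ be the unit vector basis of the $k$-th copy of $c_0$. It is normalized and weakly null, so $\dist(e_i,T_k)\to0$. By the definition of $\mu$,
\[\|\lambda x_0+y+e_i\|\ge1+a\omega\lambda,\qquad\|y+(1-\gamma)e_i\|=1-b\gamma .\]
Now write
\[\lambda x_0+y+e_i=\big(\lambda u_k+y+(1-\gamma)e_i\big)+\big(\lambda(x_0-u_k)+\gamma e_i\big).\]
We estimate the first term by the choice of $T_k$ and the second by \eqref{asy}. Using \eqref{choice} and $\gamma r=\kappa\lambda$, we obtain
\begin{align*}
1+a\omega\lambda&\le(1+\eps)N(\lambda,1-b\gamma)+\gamma N(r,1)\\
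&<1+a\omega\lambda/2+2a\kappa\lambda=1+a\omega\lambda,
\end{align*}
which is impossible.
\end{proof}

\subsection{Power type moduli}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\tau_*=(Cp)^{-1/(p-1)}$, the point where $C\tau^p$ has slope $1$. Define $\rho(\tau)=C\tau^p$ for $\tau\le\tau_*$ and $\rho(\tau)=C\tau_*^p+\tau-\tau_*$ for $\tau\ge\tau_*$. Since $\overline\rho_X$ is $1$-Lipschitz, the condition $\overline\rho_X(\tau)\le C\tau^p$ for all $\tau$ is equivalent to $\overline\rho_X\le\rho$. We have
\[\min_{\tau\ge0}\big(\rho(\tau)-\tau+1\big)=\lim_{\tau\to\infty}\big(\rho(\tau)-\tau+1\big)=1-\frac{p-1}p\,\tau_* .\]
This number is zero for $C=C_p$ and positive for $C>C_p$. So $\rho$ is a regular modulus, and Theorem \ref{B} gives the first assertion.

In the same way, $\overline\rho_X(\tau_0)=0$ is equivalent to $\overline\rho_X\le\rho$ for the modulus $\rho(\tau)=(\tau-\tau_0)_+$. Here $c(\rho)=1-\tau_0$, and Theorem \ref{B} gives the second assertion.
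\end{proof}

Regularity was used only in Lemma \ref{corrS}. We do not know whether, in Theorem \ref{B}(i), it can be replaced by the necessary condition that $\rho$ be positive on $(0,\infty)$.

\end{document}
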